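\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Asymptotic Burnside laws via closed paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goffer, Greenfeld and Olshanskii proved that for every large odd $n$ there is a finitely generated group which contains a non-abelian free subgroup and satisfies $x^n=1$ with limit probability $1$, both on Cayley balls and along every non-degenerate random walk. We give a short proof. It replaces the study of conjugacy through annular diagrams by an elementary count of closed paths in the Cayley graph of a free Burnside group. One classical fact is taken from Burnside theory: a non-empty reduced word that represents the identity contains the square of a period.
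\end{abstract}

\maketitle

\section{Introduction}

A non-trivial element $w$ of a free group is a \emph{law} of a group $G$ if all of its values in $G$ are trivial. The basic examples are the commutator $[x,y]$ and the Burnside law $x^n$. When $G$ is finite, one can ask what proportion of the substitutions make $w$ vanish, and a high proportion often forces $w$ to be a law. Thus a finite group in which more than $5/8$ of the pairs commute is abelian \cite{Gus}.

An infinite group $G$ with a finite generating set $S$ has no uniform measure, so proportions are measured along a sequence of distributions. We consider the two usual choices.
\begin{itemize}
\item \textbf{Cayley balls.} Let $B_{G,S}(R)$ be the set of products of at most $R$ elements of $S^{\pm1}$, and let $U_S(R)$ be the uniform distribution on this set.
\item \textbf{Random walks.} Let $X_i$ be a product of $i$ independent random elements with a common distribution $\nu$. The walk is \emph{non-degenerate} if the support of $\nu$ generates $G$ as a semigroup. We never require $\nu$ to be symmetric, lazy or finitely supported.
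\end{itemize}

Amir, Blachar, Gerasimova and Kozma asked the following.

\begin{question}[{\cite[Question 13.3]{ABGK}}]
If $w$ vanishes with probability tending to $1$ along a non-degenerate random walk on $G$, must $w$ be a law of $G$?
\end{question}

Goffer, Greenfeld and Olshanskii showed that $G$ need not have any law at all \cite[Theorem A]{GGO}; see also the earlier preprint \cite{GG}. Our purpose is to give a simpler proof of their theorem.

\begin{mainthm}[Goffer--Greenfeld--Olshanskii]\label{thm:A}
For every sufficiently large odd integer $n$ there is a group $G$, with a finite generating set $S$, such that:
\begin{enumerate}
\item $\Pr_{U_S(R)}(x^n=1)\to 1$ as $R\to\infty$;
\item $\Pr\left((X_i)^n=1\right)\to 1$ as $i\to\infty$, for every non-degenerate random walk $\{X_i\}_{i=1}^\infty$ on $G$;
\item $G$ contains a non-abelian free subgroup.
\end{enumerate}
\end{mainthm}

Groups which satisfy (1) but not the law $x^n$ were found independently by Atabekyan and Bayramyan \cite{AB}, and by these authors with Mikaelian \cite{ABM}. The proofs of (1) in \cite{GGO} and \cite{ABM} share a plan. The elements violating the law are conjugate into a subgroup $H$. They are counted by bounding the lengths of the conjugator and of the element of $H$, and the result is compared with a separate growth estimate. The length bounds rest on the geometry of graded annular diagrams and on its hierarchy of small parameters.

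We count a larger set. Our group maps onto a free Burnside group, and every element outside the kernel satisfies $x^n=1$ by definition. Elements of the kernel are read along \emph{closed paths} in the Cayley graph of the Burnside group. A ball in this graph can be ordered so that each vertex has at most four lower neighbours. A closed path, traversed in a suitable direction, goes up in at most half of its steps, so closed paths are few. Paths that always go up reach many vertices, so balls are large. One ordering therefore controls both the numerator and the denominator, and gives
\[
\Pr_{U_S(R)}(x^n\neq 1)\le 2^{1-R}\qquad\text{for all }R\ge1 .
\]
No conjugator has to be estimated, and no annular diagram occurs.

Apart from textbook facts on Markov chains, the proof quotes one result, Theorem \ref{thm:Ol}. This result is deep, since it implies the Novikov--Adian theorem \cite{NA}, but it says nothing about conjugacy or density. It is one of the several results that the proof in \cite{GGO} imports from Olshanskii's book \cite{Ol}.

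Several of the ideas come from earlier work. Leaving two generators free of relations, and treating random walks in the Burnside quotient, are both taken from \cite{GGO}. The existence of vertices of degree at most four (Lemma \ref{lem:degree}) is a variant, with the same proof, of a result that Cascioli, Shepherd and Tent \cite[Lemma 5.1 and Proposition 6.1]{CST} use to prove non-amenability. It rests on Rosenfeld's counting proof \cite{Ro} of the list version of Thue's theorem \cite{GPZ}. Trivial words in free Burnside groups were first counted, by other means, by Adian \cite{Ad83}. Our count is a combinatorial form of the standard bound on the spectral radius of a graph that has an orientation of small out-degree; see \cite{Ha}. What is new here is the use of these tools to prove (1) in the quotient as well.

Since the count ignores the structure of the kernel, it also allows any countable group without involutions in place of the free subgroup (Theorem \ref{thm:embedding}). We do not treat the further results of \cite{GGO} on contrasting generating sets and oscillating probabilities.

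\section{Partial-Burnside groups}\label{sec:burnside}

\subsection{Words and Burnside groups}
Let $S$ be a finite alphabet. A \emph{word over $S$} is a finite sequence $W$ of letters from $S^{\pm1}$, and $|W|$ is its length. It is \emph{reduced} if no two adjacent letters are mutually inverse, and \emph{square-free} if it has no subword $UU$ with $U$ non-empty. The \emph{free Burnside group} $\B(S,n)$ is the quotient of the free group $F(S)$ by all $n$-th powers.

\subsection{Partial-Burnside presentations}

\begin{definition}[{\cite[\S18]{Ol}, \cite{Bo}}]\label{def:presentation}
Let $L_1,L_2,\dots$ be sets of words over $S$. Put $G(0)=F(S)$ and
\[
G(i)=\langle S\mid A^n=1\ :\ A\in L_1\cup\dots\cup L_i\rangle .
\]
Suppose that for every $i\ge1$:
\begin{itemize}
\item[(P1)] every word of $L_i$ has length $i$ and is not conjugate in $G(i-1)$ to a power of a shorter word;
\item[(P2)] no word of $L_i$ is conjugate in $G(i-1)$ to another word of $L_i$ or to the inverse of another word of $L_i$.
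\end{itemize}
Then $G(\infty)=\langle S\mid A^n=1 : A\in\bigcup_i L_i\rangle$ is a \emph{partial-Burnside presentation of exponent $n$}, and the words of $\bigcup_i L_i$ are its \emph{periods}.
\end{definition}

\begin{theorem}[{Olshanskii \cite[Theorems 13.1, 16.2 and Lemma 19.4]{Ol}}]\label{thm:Ol}
Let $S$ be a finite alphabet, let $n$ be a sufficiently large odd integer, and let $G(\infty)$ be given by a partial-Burnside presentation of exponent $n$ over $S$. Then every non-empty reduced word equal to $1$ in $G(\infty)$ has a subword $A^{2}$ or $A^{-2}$, where $A$ is a period.
\end{theorem}

\begin{remark}
The cited statements are phrased in terms of disc diagrams. They say that a non-empty cyclically reduced trivial word bounds a reduced diagram in which some cell has a contiguity subdiagram of rank $0$ and degree at least $\epsilon$ to the contour, where $\epsilon>0$ does not depend on $n$. That is, the word shares a subword of length at least $\epsilon n|A|$ with a cyclic shift of some $A^{\pm n}$. This subword contains $A^{\pm2}$ once $\epsilon n\ge3$. For a reduced word, one applies this to its cyclically reduced core. In \cite[\S\S18--19]{Ol} the sets $L_i$ are maximal; for non-maximal sets, where the proofs are the same, see \cite[Chapter II, in particular Theorem II.25]{Bo}.
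\end{remark}

We restate the theorem without the grading. Call a set $P$ of words over $S$ \emph{root-closed} if $U\in P$ whenever some power $U^k$, $k\in\mathbb Z$, is conjugate in $\B(S,n)$ to a word of $P$. Such a set is closed under inversion. The induction below is the usual one; compare \cite[Lemma 18.1]{Ol} and \cite[Lemma 6.1]{GGO}.

\begin{lemma}\label{lem:squares}
Let $S$ and $n$ be as in Theorem \ref{thm:Ol}, and let $P$ be root-closed. Then every non-empty reduced word equal to $1$ in
\[
G_P=\langle S\mid W^n=1\ :\ W\in P\rangle
\]
has a subword $A^2$, where $A\in P$ is non-empty.
\end{lemma}

\begin{proof}
For $i=1,2,\dots$ in turn, choose $L_i\subseteq P$ maximal subject to (P1) and (P2). It suffices to show that $W^n=1$ in $G(\infty)$ for every $W\in P$, since then $G_P=G(\infty)$ and Theorem \ref{thm:Ol} applies.

We induct on $i=|W|$, the case $i=0$ being trivial. Suppose that $W$ is conjugate in $G(i-1)$ to a power of a shorter word $U$. The same then holds in the quotient $\B(S,n)$, so $U\in P$. By induction $U^n=1$ in $G(\infty)$, and hence $W^n=1$. If there is no such $U$, then by maximality $W$ is conjugate in $G(i-1)$ to $A^{\pm1}$ for some $A\in L_i$, and again $W^n=1$.
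\end{proof}

For the rest of the paper we fix the alphabets
\[
S_0=\{x_1,\dots,x_{1250}\},\qquad S=S_0\cup\{a,b\},
\]
and an odd $n$ large enough for Theorem \ref{thm:Ol} to hold over both. The size of $S_0$ is chosen only to give round numbers in Lemma \ref{lem:balls}. We write $Q=\B(S_0,n)$. Applying Lemma \ref{lem:squares} to the set of all words over $S_0$, we obtain:

\begin{corollary}\label{cor:squarefree}
No non-empty reduced square-free word over $S_0$ is equal to $1$ in $Q$.
\end{corollary}

\section{Finite subsets of free Burnside groups}

The next lemma adapts the argument of \cite[Sections 5 and 6]{CST} from cosets of a cyclic subgroup to single vertices.

\begin{lemma}\label{lem:degree}
Every non-empty finite set $V\subseteq Q$ contains an element $v$ such that $vs\in V$ for at most four letters $s\in S_0^{\pm1}$.
\end{lemma}

\begin{proof}
Suppose that every $v\in V$ has at least five such letters, and fix $v_0\in V$. Call a word over $S_0$ \emph{good} if it is reduced and square-free, and the path that it labels from $v_0$ stays in $V$. Let $c_r$ be the number of good words of length $r$, so $c_0=1$. We prove by induction that $c_{r+1}\ge2c_r$ for all $r\ge0$.

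Each good word of length $r$ has at least four extensions by one letter that are reduced and stay in $V$. If such an extension is not good, then it ends with a square, so it has the form $WUU$ with $U$ non-empty. Its prefix $WU$ is a good word of length at most $r$. This prefix determines the extension, because $U$ consists of the last $r+1-|WU|$ letters of $WU$. Using the inductive hypothesis, we get
\[
c_{r+1}\ \ge\ 4c_r-\sum_{j=0}^{r}c_j\ \ge\ 4c_r-c_r\sum_{j=0}^{r}2^{j-r}\ \ge\ 2c_r .
\]

In particular, there is a good word of length $\#V$. Its path visits some vertex twice. The subword read between the two visits is non-empty, reduced, square-free and trivial in $Q$, which contradicts Corollary \ref{cor:squarefree}.
\end{proof}

\begin{corollary}\label{cor:order}
Every finite set $V\subseteq Q$ has a linear order such that, for each $v\in V$, at most four letters $s\in S_0^{\pm1}$ satisfy $vs\in V$ and $vs\le v$.
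\end{corollary}

\begin{proof}
Declare the element given by Lemma \ref{lem:degree} to be the largest, remove it, and repeat.
\end{proof}

\section{Density of kernels}

In this section $G$ is any group generated by $S$ that admits a homomorphism
\begin{equation}\label{eq:pi}
\pi\colon G\twoheadrightarrow Q,\qquad \pi(a)=\pi(b)=1,\qquad \pi(x_j)=x_j\ \text{ for all } j.
\end{equation}

\subsection{Cayley balls}

\begin{lemma}\label{lem:balls}
For every $R\ge1$:
\[
\#B_{G,S}(R)\ \ge\ \#B_{Q,S_0}(R)\ \ge\ 624^R
\qquad\text{and}\qquad
\#\big(B_{G,S}(R)\cap\ker\pi\big)\ \le\ 2\cdot300^R .
\]
In particular, $Q$ is infinite and $\Pr_{U_S(R)}(x\in\ker\pi)\le2^{1-R}$.
\end{lemma}

\begin{proof}
Order the set $V=B_{Q,S_0}(R)=\pi(B_{G,S}(R))$ as in Corollary \ref{cor:order}. By a \emph{string} we mean a sequence $t_1\dots t_R$ of symbols from $S^{\pm1}\cup\{1\}$. Every element of $B_{G,S}(R)$ is represented by a string. A string traces the path $v_j=\pi(t_1\cdots t_j)$, $0\le j\le R$, in $V$. Call step $j$ an \emph{ascent} if $v_j>v_{j-1}$.

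Suppose that $t_1,\dots,t_{j-1}$ are given. The five symbols $1,a^{\pm1},b^{\pm1}$ do not produce an ascent, and all but at most four of the $2500$ letters of $S_0^{\pm1}$ do. So between $2496$ and $2500$ choices of $t_j$ produce an ascent, and at most $9$ do not.

\smallskip
\textbf{The lower bound.} At least $2496^R$ strings consist of ascents only. At most $4^R$ of them end at a given vertex: reading backwards, $t_j^{-1}$ must be one of the at most four letters that lead down from $v_j$. Hence $\#V\ge(2496/4)^R=624^R$.

\smallskip
\textbf{The upper bound.} Let $t_1\dots t_R$ represent $g\in\ker\pi$, so that $v_R=v_0=1$. The string $t_R^{-1}\dots t_1^{-1}$ represents $g^{-1}$ and traces the same closed path backwards. No step is an ascent in both directions. Therefore $g$ or $g^{-1}$ is represented by a string with at most $R/2$ ascents.

For such a string there are at most $2^R$ choices of the set of positions of the ascents. If this set has $k\le R/2$ elements, the number of choices of the symbols is at most
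\[
2500^{k}\cdot9^{R-k}\ \le\ (2500\cdot9)^{R/2}\ =\ 150^R .
\]
So there are at most $300^R$ such strings, and at most $2\cdot300^R$ elements $g$.

The last assertion follows because $300/624<1/2$.
\end{proof}

\subsection{Random walks}
We use two standard facts about irreducible Markov chains on a countable set, periodic or not \cite[Chapter XV]{Fe}. If the chain is not positive recurrent, then its $i$-step return probabilities tend to $0$. If it is positive recurrent, then every invariant measure is a multiple of the stationary distribution, and so has finite total mass.

\begin{lemma}\label{lem:walks}
For every non-degenerate random walk $\{X_i\}_{i=1}^\infty$ on $G$, we have $\Pr(X_i\in\ker\pi)\to0$.
\end{lemma}

\begin{proof}
The sequence $\pi(X_i)$ is a non-degenerate random walk on $Q$, and hence an irreducible Markov chain. The counting measure on $Q$ is invariant, and it has infinite mass by Lemma \ref{lem:balls}. So the chain is not positive recurrent, and $\Pr(\pi(X_i)=1)\to0$.
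\end{proof}

\section{Asymptotic Burnside groups with free subgroups}

For a word $W$ over $S$, let $\overline W\in Q$ be the element obtained by deleting the letters $a^{\pm1}$ and $b^{\pm1}$. Let $P$ be the set of words $W$ with $\overline W\ne1$, and define
\begin{equation}\label{eq:G}
G=G_P=\big\langle S\ \big|\ W^n=1\ :\ \overline W\neq1\big\rangle .
\end{equation}
The homomorphism $W\mapsto\overline W$ kills all $n$-th powers, so it factors through $\B(S,n)$ and through $G$. In particular, it induces a map $\pi$ as in \eqref{eq:pi}.

\begin{lemma}\label{lem:free}
The elements $a,b$ freely generate a free subgroup of $G$.
\end{lemma}

\begin{proof}
If $W$ is conjugate in $\B(S,n)$ to $U^k$ and $\overline U=1$, then $\overline W=1$. Thus $P$ is root-closed. By Lemma \ref{lem:squares}, every non-empty reduced word equal to $1$ in $G$ has a subword from $P$, and so contains a letter of $S_0^{\pm1}$. It is therefore not a word over $\{a,b\}$.
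\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take the group $G$ of \eqref{eq:G}. By its definition, $g^n=1$ for every $g\in G\setminus\ker\pi$. Lemmas \ref{lem:balls} and \ref{lem:walks} now give
\[
\Pr_{U_S(R)}(x^n\ne1)\le2^{1-R}
\qquad\text{and}\qquad
\Pr\big((X_i)^n\ne1\big)\le\Pr(X_i\in\ker\pi)\xrightarrow{i\to\infty}0 ,
\]
which are (1) and (2). Statement (3) is Lemma \ref{lem:free}.
\end{proof}

We close with an extension, for which we quote two more results. Neither was used above.
\begin{itemize}
\item Every countable group without involutions embeds in a $2$-generated group without involutions (Higman--Neumann--Neumann; see \cite[Theorem IV.3.1]{LS}).
\item Let $n\ge665$ be odd, and let $H,K$ be groups without involutions. Adian's \emph{$n$-periodic product} of $H$ and $K$ is a quotient of $H*K$ by relations of the form $A^n=1$. The groups $H$ and $K$ embed in it, and each of its elements either satisfies $x^n=1$ or is conjugate into $H$ or $K$ (\cite[Theorems 1 and 7]{Ad76}; see also \cite{Ad10}).
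\end{itemize}
Periodic products of certain particular groups were already used for this problem in \cite{ABM}.

\begin{theorem}\label{thm:embedding}
For every sufficiently large odd $n$, every countable group without involutions embeds in a finitely generated group that satisfies statements \textup{(1)} and \textup{(2)} of Theorem \ref{thm:A}.
\end{theorem}

\begin{proof}
Embed the given group in a group $H=\langle a,b\rangle$ without involutions, and let $G$ be the $n$-periodic product of $H$ and $Q$. It contains $H$ and is generated by $S$. The retraction $H*Q\to Q$ that kills $H$ also kills all $n$-th powers, so it induces a map $\pi$ as in \eqref{eq:pi}. An element outside $\ker\pi$ is not conjugate into $H$. Since $Q$ has exponent $n$, such an element satisfies $x^n=1$. Now apply Lemmas \ref{lem:balls} and \ref{lem:walks}.
\end{proof}

\end{document}
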